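\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{defn}[thm]{Definition}

\title[Cremona Convexity for Flats]{Cremona Convexity for Flats,
Exact Helly Numbers,\\ and a Question of Santal\'o}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
 Santal\'o's Helly-type theorem for line transversals to boxes in $\R^d$ rests
 on a structure that Goodman, Holmsen, Pollack, Ranestad, and Sottile named
 Cremona convexity.
 We extend this structure to $k$-flats for all $1\leq k\leq d{-}1$: it exists on
 each orbit of the group of translations and positive coordinate scalings.
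 When reflections are allowed as well, the Helly number for transversals in a
 general orbit is exactly $2^{d-1}(2d{-}k)$.
 In particular, Santal\'o's numbers for lines and for hyperplanes are optimal in
 every dimension.
 Finally, we answer a question of Santal\'o by showing that for $1<k<d{-}1$
 there is no Helly number for unrestricted $k$-flats, even for pairwise disjoint
 unit cubes.
\end{abstract}

\maketitle

\section*{Introduction}

By Helly's theorem~\cite{He}, finitely many convex sets in $\R^d$ share a point
as soon as any $d{+}1$ or fewer of them do.
Nothing of the kind holds for general convex sets when the common point is
replaced by a {\em transversal} flat of positive dimension, that is, a flat
meeting all the sets.
Santal\'o~\cite{Sa} found that the situation is better for {\em boxes}, the
products of $d$ compact intervals.

\begin{thm}[Santal\'o]\label{T:Santalo}
 A collection of boxes in $\R^d$ has a line transversal if each subcollection of
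 at most $2^{d-1}(2d{-}1)$ boxes has one.
 It has a hyperplane transversal if each subcollection of at most
 $2^{d-1}(d{+}1)$ boxes has one.
\end{thm}

Goodman, Holmsen, Pollack, Ranestad, and Sottile~\cite{GHPRS} identified the
convexity behind the first statement.
They showed that the ascending lines meeting a collection of boxes form a convex
set in suitable {\em Cremona coordinates}~\cite[Theorem~2]{GHPRS}.
Amenta~\cite{Am} and Megiddo~\cite{Me} had earlier reduced the search for such a
line to linear programming.
Later, Colin de Verdi\`ere, Ginot, and Goaoc~\cite{CGG} recovered the number
$2^{d-1}(2d{-}1)$ from a topological Helly theorem.

Two questions are left by this work.
The first is whether the numbers in Theorem~\ref{T:Santalo} can be lowered.
Gr\"unbaum's six squares~\cite{Gr}, which are the example of optimality quoted
in~\cite{GHPRS}, settle this in the plane; we know of no earlier matching
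example for lines when $d\geq 3$.
The second is Santal\'o's own question, left open in~\cite{GHPRS}, of what
happens for $k$-flats when $1<k<d{-}1$.
We answer both, beginning with an extension of the convexity theorem
of~\cite{GHPRS} to flats of every dimension.

Write $w\circ z$ for the coordinatewise product of two vectors, and put
$\one=(1,\dotsc,1)$.
Throughout, $V\subset\R^d$ is a linear subspace of dimension $k$, where
$1\leq k\leq d{-}1$.
A $k$-flat has {\em type} $V$ if it is of the form
\[
  K(w,y)\ =\ \{z\in\R^d \mid w\circ z-y\in V\}\,,
\]
where $w,y\in\R^d$ and no coordinate of $w$ is zero.
These are the images of $V$ under translations and invertible diagonal maps.
Their directions form a torus orbit in the Grassmannian, of the kind studied
in~\cite{GGMS}.
A flat of type $V$ is {\em ascending} if all $w_i$ can be taken positive.
In that case we may rescale $(w,y)$ and reduce $y$ modulo $V$ so that $(w,y)$
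lies in
\[
  \Omega_V\ =\ \Bigl\{(w,y)\ \Big|\ w_1,\dotsc,w_d>0,\ \
      \sum_i w_i=1,\ \ y\in V^\perp\Bigr\}\,,
\]
a convex set of dimension $2d{-}k{-}1$.
We call any such pair {\em Cremona coordinates} of the flat.
For $V=\R\one$ these are the ascending lines and the coordinates
of~\cite{GHPRS}.
Following that paper, we call a set of ascending flats of type $V$
{\em frame-convex} if it consists of all those that are transversal to some
collection of boxes.

\begin{thm}\label{T:Convexity}
 For every $V$, the points of $\Omega_V$ that represent members of a given
 frame-convex set of ascending flats of type $V$ form a convex set.
\end{thm}

The proof is short, and is given in Section~\ref{S:Convexity} together with a
converse (Proposition~\ref{P:converse}).
Say that a $k$-flat is {\em weakly of type} $V$ if it is a limit of flats of
type $V$.
Call $V$ {\em general} if it projects isomorphically onto every coordinate
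$k$-plane, that is, if none of its Pl\"ucker coordinates vanishes.

\begin{thm}\label{T:Helly}
 Let $N=2^{d-1}(2d{-}k)$.
 \begin{enumerate}
  \item A collection of boxes in $\R^d$ has a transversal weakly of type $V$ if
   each subcollection of at most $N$ boxes has one.
  \item If $V$ is general, then there are $N$ axis-parallel unit cubes that have
   no transversal weakly of type $V$, although any $N{-}1$ of them have a
   transversal of type $V$.
 \end{enumerate}
\end{thm}

Every line is weakly of type $\R\one$, every hyperplane is weakly of type
$\one^\perp$, and both of these subspaces are general.
Thus the two halves of Theorem~\ref{T:Santalo} are the cases $k=1$ and
$k=d{-}1$ of part~(1), and part~(2) shows that neither can be improved.

We prove part~(2) in Section~\ref{S:Sharp}.
There are $2^{d-1}$ sign patterns for $\pm w$, and the flats of one pattern are
excluded by $2d{-}k$ cubes.
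The difficulty is that these cubes must not obstruct the flats needed for the
other patterns.
It does not arise for hyperplanes, where the lower bound is easy and may well be
folklore, but for lines each of our cubes constrains half of all the patterns.

The types of general $k$-flats depend on
\[
  (k+1)(d-k)-(2d-k-1)\ =\ (k-1)(d-k-1)
\]
parameters.
As soon as this number is positive, the restriction on the type cannot be
dropped, even locally.

\begin{thm}\label{T:NoHelly}
 Suppose that $1<k<d{-}1$, and let $U$ be a nonempty open set of $k$-flats in
 $\R^d$.
 For every $n$ there is a finite collection of pairwise disjoint, congruent,
 axis-parallel cubes that has no $k$-flat transversal at all, although any $n$
 or fewer of them have a transversal in $U$.
\end{thm}

The closest earlier result that we know is that of Holmsen and
Matou\v{s}ek~\cite{HM}, who showed that there is no Helly number for line
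transversals to disjoint translates of a convex body in $\R^3$.
Their bodies are built for the purpose and, by Theorem~\ref{T:Santalo}, could
not be boxes.
We prove Theorem~\ref{T:NoHelly} in Section~\ref{S:NoHelly}, and deduce that no
open set of such flats has coordinates with the property in
Theorem~\ref{T:Convexity}.

Together these theorems solve Santal\'o's problem.
Let $h(k,d)$ be the least number such that a collection of boxes in $\R^d$ has a
$k$-flat transversal whenever each subcollection of at most that size has one.

\begin{cor}\label{C:Table}
 For every $d\geq 2$,
\[
  h(k,d)\ =\
  \begin{cases}
    2^{d-1}(2d-1)&\text{if } k=1,\\
    \infty       &\text{if } 1<k<d-1,\\
    2^{d-1}(d+1) &\text{if } k=d-1.
  \end{cases}
\]
 The values are the same if only unit cubes are allowed.
\end{cor}

\section{Convexity for ascending flats of a given type}\label{S:Convexity}

\begin{proof}[Proof of Theorem~$\ref{T:Convexity}$]
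 It suffices to treat a single box $B=\prod_i[a_i,b_i]$.
 When all $w_i$ are positive, the map $z\mapsto w\circ z$ sends $B$ onto
 $\prod_i[a_iw_i,b_iw_i]$ and sends $K(w,y)$ onto $y+V$.
 So $K(w,y)$ meets $B$ exactly when some $v\in V$ satisfies
\[
   a_iw_i\ \leq\ y_i+v_i\ \leq\ b_iw_i\qquad\text{for}\quad i=1,\dotsc,d\,.
\]
 These inequalities are linear in $(w,y,v)$.
 Their solutions in $\Omega_V\times V$ form a convex set, whose projection to
 $\Omega_V$ is convex as well.
\end{proof}

Let $E=\{\eps\in\{\pm1\}^d\mid \eps_1=1\}$.
A flat of type $V$ has {\em sign} $\eps$ if it equals some $K(w,y)$ with
$\eps_iw_i>0$ for all $i$.
As $K(w,y)=K(-w,-y)$, each flat of type $V$ has at least one sign in $E$.
The reflection $z\mapsto\eps\circ z$ takes boxes to boxes and interchanges flats
of sign $\eps$ with ascending flats.
Helly's theorem in $\Omega_V$ therefore gives the following.

\begin{cor}\label{C:Local}
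 A finite collection of boxes has a transversal of type $V$ and sign $\eps$ if
 each subcollection of at most $2d{-}k$ boxes has one.
\end{cor}

\begin{proof}[Proof of Theorem~$\ref{T:Helly}(1)$]
 We combine the signs as is done for lines in~\cite{Sa,GHPRS}.
 First let the collection be finite, and enlarge each box by $\delta>0$ on all
 sides.
 Any $N$ or fewer of the enlarged boxes then have a transversal of type $V$.
 If the whole enlarged collection had none, Corollary~\ref{C:Local} would give,
 for each $\eps\in E$, at most $2d{-}k$ members with no transversal of type $V$
 and sign $\eps$.
 Together these would be at most $N$ boxes with no transversal of type $V$, which
 is impossible.

 The $k$-flats that meet a given box and are weakly of type $V$ form a compact
 set.
 Letting $\delta\to0$, we thus obtain a transversal to the original finite
 collection.
 The finite intersection property extends this to arbitrary collections.
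\end{proof}

For the rest of this section and all of the next, $V$ is general.
A {\em circuit} is a nonzero vector of $V^\perp$ with minimal support.
Any $k$ coordinates are independent on $V$, so the projection of $V$ to $\R^J$
is a hyperplane whenever $|J|=k{+}1$.
Its normal vector is a circuit with support exactly $J$, and it spans the
vectors of $V^\perp$ supported in $J$.

It follows that Cremona coordinates are unique.
Indeed, if $(w,y)$ and $(w',y')$ in $\Omega_V$ give the same flat, then
$w\circ V^\perp=w'\circ V^\perp$.
So $w'_i/w_i$ is constant on the support of each circuit, whence $w=w'$, and then
$y-y'\in V\cap V^\perp=0$.

\begin{defn}
 Let $\eps\in\{\pm1\}^d$, let $\lambda$ be a circuit with support $J$, and let
 $p\in\R^d$.
 The associated {\em corner} is the open set
\[
  O(\eps,\lambda,p)\ =\
  \{z\in\R^d\mid \eps_i\lambda_i(z_i-p_i)<0\ \text{ for all } i\in J\}\,.
\]
\end{defn}

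A corner is a product of lines and open half-lines.
It has an advantage over a box in that it imposes at most one inequality on the
flats of each sign.

\begin{lem}\label{L:corner}
 If the numbers $\eps_iw_i$ for $i\in J$ all have the same sign $s\in\{\pm1\}$,
 then $K(w,y)$ meets $O(\eps,\lambda,p)$ if and only if
\[
   s\,\lambda\cdot(w\circ p-y)\ >\ 0\,.
\]
 If both signs occur among them, then $K(w,y)$ meets $O(\eps,\lambda,p)$.
\end{lem}

\begin{proof}
 Put $F(z)=\lambda\cdot(w\circ z-y)$.
 Both $F$ and the corner involve only the coordinates in $J$, and $K(w,y)$
 projects onto the hyperplane $F=0$ of $\R^J$.
 So the flat meets the corner exactly when $F$ has a zero in the corner.
 As $z$ ranges over the corner,
\[
  F(z)-F(p)\ =\ \sum_{i\in J}(\eps_iw_i)\cdot\eps_i\lambda_i(z_i-p_i)
\]
 ranges over $(-\infty,0)$ if $s=1$, over $(0,\infty)$ if $s=-1$, and over $\R$
 if both signs occur.
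\end{proof}

Not every convex subset of $\Omega_V$ is frame-convex, as is shown for lines
in~\cite{GHPRS}.
Circuits tell us which of the compact ones are.

\begin{prop}\label{P:converse}
 A compact set $S\subset\Omega_V$ is frame-convex if and only if it is the
 solution set in $\Omega_V$ of a system of inequalities
 $\lambda\cdot(w\circ p-y)\geq0$, in each of which $\lambda$ is a circuit and
 $p\in\R^d$.
\end{prop}

\begin{proof}
 Given a box $B=\prod_i[a_i,b_i]$ and $\lambda\in V^\perp$, let $p_\lambda$ have
 $i$th coordinate $b_i$ if $\lambda_i>0$ and $a_i$ otherwise.
 By separation of $w\circ B-y$ from $V$, an ascending flat $K(w,y)$ meets $B$
 exactly when $\lambda\cdot(w\circ p_\lambda-y)\geq0$ for all
 $\lambda\in V^\perp$.
 Every nonzero $\lambda\in V^\perp$ is a sum of circuits whose nonzero
 coordinates have the same signs as the corresponding coordinates of
 $\lambda$~\cite{Ro}.
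 The inequality for $\lambda$ is the sum of the inequalities for these circuits.
 Hence every frame-convex set has the stated form.

 Conversely, suppose that $S$ has this form, and that an ascending flat $K$
 violates the inequality given by $\lambda$ and $p$.
 By Lemma~\ref{L:corner}, for small $\delta>0$ the corner
 $O(\one,\lambda,p+\delta\lambda)$ meets every member of $S$ and misses $K$.
 The corner is the union of the interiors of an increasing sequence of boxes
 contained in it, and by compactness one of these boxes meets every member of
 $S$.
 Taking one such box for each $K\notin S$ shows that $S$ is frame-convex.
\end{proof}

\begin{rem}
 We handle degenerate flats by limits, and give them no coordinates.
 In~\cite{GHPRS}, a line $x+\R v$ with $v_i=0$ is assigned $w_i=0$ and
 $y_i=x_i$, but convexity does not survive this convention.
 In the plane, it gives the horizontal and vertical lines through $(0,1)$ the
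 normalized coordinates $w=(1,0)$, $y=(-1,1)$ and $w=(0,1)$, $y=(0,0)$.
 Their midpoint represents the line $z_2=z_1+2$, which misses $(0,1)$.
\end{rem}

\section{The Helly number of a general type}\label{S:Sharp}

We prove Theorem~\ref{T:Helly}(2) first with corners in place of cubes.
We find a minimal inconsistent system of $2d{-}k$ inequalities for one sign, and
then position $2^{d-1}$ small copies of it so that they do not interfere.

\subsection{Flats of one sign}\label{S:One}
This step is in the spirit of the minimal pinning configurations that Cheong,
Goaoc, and Holmsen~\cite{CGH} used to obtain the lower bound $2d{-}1$ for lines
and disjoint unit balls.

Set $m=d-k$, and define sets of $k{+}1$ indices by
\[
  J_0\ =\ \{1,\dotsc,k\}\cup\{d\}\,,\qquad
  J_r\ =\ \{1,\dotsc,k{-}1\}\cup\{k{+}r{-}1,\,k{+}r\}
  \quad(1\leq r\leq m)\,.
\]
Choose circuits $\lambda^1,\dotsc,\lambda^m$ with supports $J_1,\dotsc,J_m$.
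The last nonzero coordinate of $\lambda^r$ is in position $k{+}r$, so they form a
basis of $V^\perp$.
Scale them in turn so that $\lambda^r_{k+r}+\lambda^{r+1}_{k+r}=0$ for
$1\leq r<m$, and define $\lambda^0$ by
\begin{equation}\label{E:sum}
  \lambda^0+\lambda^1+\dotsb+\lambda^m\ =\ 0\,.
\end{equation}
Then $\lambda^0$ is nonzero and supported in $J_0$, so it is a circuit with
support $J_0$.

As $V$ lies in no coordinate hyperplane, we may fix $u\in V$ with no zero
coordinate.
Let $X_0=\{0\}$, let $X_1$ consist of $k{+}1$ vectors that span $V$ and have sum
zero, and let $X_r=\{u,-u\}$ for $2\leq r\leq m$.
There are $1+(k{+}1)+2(m{-}1)=2d-k$ pairs $(r,x)$ with $x\in X_r$.
To each we attach the linear form on $\R^d\times\R^d$
\[
   f_{r,x}(\alpha,\beta)\ =\ \lambda^r\cdot(\alpha\circ x+\beta)\,.
\]

\begin{lem}\label{L:simplex}
 The forms $f_{r,x}$ vanish on $\R\one\times V$, and there is no point where all
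 of them are positive.
 Any $2d{-}k{-}1$ of them are linearly independent.
\end{lem}

\begin{proof}
 The forms vanish on $\R\one\times V$ because $x\in V$ and
 $\lambda^r\in V^\perp$.
 The average of $f_{r,x}$ over $x\in X_r$ is $\lambda^r\cdot\beta$, so
 \eqref{E:sum} gives
\begin{equation}\label{E:relation}
  \sum_{r=0}^m\ \frac{1}{|X_r|}\sum_{x\in X_r}f_{r,x}\ =\ 0\,.
\end{equation}
 Hence they are never all positive.

 Suppose that they all vanish at $(\alpha,\beta)$.
 Averaging shows that $\lambda^r\cdot\beta=0$ for every $r$, so $\beta\in V$.
 Since $X_1$ spans $V$, the vector $\alpha\circ\lambda^1$ lies in $V^\perp$, and
 so it equals $c\lambda^1$ for some $c$.
 Thus $\alpha_1=\dotsb=\alpha_{k+1}=c$.
 For $r=2,\dotsc,m$ in turn, we then have
\[
  0\ =\ \lambda^r\cdot\bigl((\alpha-c\one)\circ u\bigr)
   \ =\ \lambda^r_{k+r}\,(\alpha_{k+r}-c)\,u_{k+r}\,,
\]
 so that $\alpha=c\one$.
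 The common kernel is therefore exactly $\R\one\times V$, and the $2d{-}k$ forms
 have rank $2d{-}k{-}1$.
 Up to a scalar, \eqref{E:relation} is then their only relation, and it involves
 all of them.
\end{proof}

\subsection{Flats of different signs}\label{S:All}
The signs are kept apart by the following statement about affine functions of one
variable.

\begin{lem}\label{L:affine}
 For every $d\geq1$ there are distinct real numbers $t_\eps$ and affine functions
 $L_{\eps,i}\colon\R\to\R$, for $\eps\in\{\pm1\}^d$ and $1\leq i\leq d$, such
 that $\sum_iL_{\eps,i}=0$ for every $\eps$, and
\begin{equation}\label{E:affine}
  L_{\eps,i}(t_\eps)\ >\ L_{\eta,i}(t_\eps)
  \qquad\text{whenever}\quad \eta\neq\eps\ \text{ and }\ \eta_i=\eps_i\,.
\end{equation}
\end{lem}

\begin{proof}
 For $d=1$ condition~\eqref{E:affine} is empty, and we take the functions to be
 zero.
 Given a solution for $d$, translate the variable so that all $t_\eps$ are
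 positive, and put $T_\eps(t)=2t_\eps t-t_\eps^2$.
 For $s=\pm1$, define $t_{(\eps,s)}=st_\eps$ and
\begin{align*}
  L_{(\eps,s),\,i}(t)\ &=\ L_{\eps,i}(st)+Mst-\delta\,T_\eps(st)
       \qquad(1\leq i\leq d)\,,\\
  L_{(\eps,s),\,d+1}(t)\ &=\ -dMst+d\delta\,T_\eps(st)\,.
\end{align*}
 The new numbers are distinct, and the new functions sum to zero.
 Consider the left side of~\eqref{E:affine} minus the right side, for distinct
 vectors $(\eps,s)$ and $(\eta,s')$ that agree in position $i$.

 First let $i\leq d$ and $\delta=0$.
 If $s'=s$, then $\eta\neq\eps$ and the difference is
 $L_{\eps,i}(t_\eps)-L_{\eta,i}(t_\eps)>0$.
 If $s'=-s$, it is $L_{\eps,i}(t_\eps)-L_{\eta,i}(-t_\eps)+2Mt_\eps$, which is
 positive once $M$ is large.
 Fix such an $M$, and then take $\delta>0$ so small that these finitely many
 strict inequalities persist.
 If $i=d{+}1$, then $s'=s$ and $\eta\neq\eps$, and the difference is
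 $d\delta(t_\eps-t_\eta)^2>0$.
\end{proof}

\begin{prop}\label{P:position}
 There are flats $K_\eps$ of type $V$ and sign $\eps$, and points
 $p_\eps\in K_\eps$, for $\eps\in E$, such that $K_\eta$ meets
 $O(\eps,\lambda^r,p_\eps)$ whenever $\eta\neq\eps$ and $0\leq r\leq m$.
\end{prop}

\begin{proof}
 Let $n_i\geq1$ be the number of indices $r\in\{0,\dotsc,m\}$ with $i\in J_r$.
 Put $c_1=-mM$, and $c_r=M$ for $r\neq1$, where $M$ is a new constant.
 With the data of Lemma~\ref{L:affine}, define
\[
   D_{\eps,r}\ =\ c_r+\sum_{i\in J_r}\frac{L_{\eps,i}}{n_i}\,,
   \qquad\text{so that}\qquad \sum_{r=0}^m D_{\eps,r}\ =\ 0\,.
\]
 We claim that for large $M$, for distinct $\eps,\eta\in E$, and for $s=\pm1$,
\begin{equation}\label{E:D}
   D_{\eps,r}(t_\eps)-sD_{\eta,r}(st_\eps)\ >\ 0
   \qquad\text{if}\quad \eta_i=s\eps_i\ \text{ for all } i\in J_r\,.
\end{equation}
 For $s=1$ the constants cancel, and this follows from~\eqref{E:affine}.
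 For $s=-1$ we have $1\notin J_r$, because $\eps_1=\eta_1=1$.
 Then $r\neq1$, and the left side is $2M$ plus a number independent of $M$.
 Fix $M$ so that~\eqref{E:D} holds.

 Since $\lambda^1,\dotsc,\lambda^m$ are independent, there are affine maps
 $g_\eps\colon\R\to\R^d$ with $\lambda^r\cdot g_\eps=-D_{\eps,r}$ for
 $1\leq r\leq m$.
 By~\eqref{E:sum}, the same identity holds for $r=0$.
 As no coordinate of $u$ vanishes, we can write
 $g_\eps(t)=t\,\alpha_\eps\circ u+\beta_\eps$.
 For small $\delta>0$, put
\[
  w_\eps\ =\ \eps\circ(\one+\delta\alpha_\eps)\,,\qquad
  y_\eps\ =\ -\delta\beta_\eps\,,\qquad
  K_\eps\ =\ K(w_\eps,y_\eps)\,,
\]
 and define $p_\eps\in K_\eps$ by $w_\eps\circ p_\eps-y_\eps=t_\eps u$.
 Then $K_\eps$ has sign $\eps$, and
\[
   \eps\circ p_\eps\ =\ t_\eps u-\delta g_\eps(t_\eps)+\mathcal{O}(\delta^2)\,.
\]

 Let $\eta\neq\eps$.
 By Lemma~\ref{L:corner}, we need only consider those $r$ for which
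 $\eta=s\eps$ on $J_r$, for some $s=\pm1$.
 In the coordinates of $J_r$, the vector $w_\eta\circ p_\eps-y_\eta$ then agrees
 with
\[
   st_\eps u+\delta\bigl(g_\eta(st_\eps)-sg_\eps(t_\eps)\bigr)
   +\mathcal{O}(\delta^2)\,.
\]
 As $\lambda^r\cdot u=0$, we obtain
\[
  s\,\lambda^r\cdot(w_\eta\circ p_\eps-y_\eta)\ =\
  \delta\bigl(D_{\eps,r}(t_\eps)-sD_{\eta,r}(st_\eps)\bigr)
  +\mathcal{O}(\delta^2)\,.
\]
 By~\eqref{E:D} this is positive for small $\delta$, and Lemma~\ref{L:corner}
 applies.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{T:Helly}(2)$]
 Take $K_\eps=K(w_\eps,y_\eps)$ and $p_\eps$ from Proposition~\ref{P:position},
 and let $w_\eps^{-1}$ be the coordinatewise inverse of $w_\eps$.
 For $\rho>0$, consider the $N$ corners
\[
  O_{\eps,r,x}\ =\ O(\eps,\ \lambda^r,\ p_\eps+\rho\,w_\eps^{-1}\circ x)
  \qquad(\eps\in E,\ \ 0\leq r\leq m,\ \ x\in X_r)\,.
\]
 Corners are open, so we can fix $\rho$ small enough that $K_\eta$ meets
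 $O_{\eps,r,x}$ whenever $\eta\neq\eps$.

 For pairs $(w,y)$ with all $\eps_iw_i>0$, make the invertible linear change of
 variables
\[
   \alpha\ =\ w\circ w_\eps^{-1}\,,\qquad
   \beta\ =\ (w\circ p_\eps-y)/\rho\,.
\]
 By Lemma~\ref{L:corner}, $K(w,y)$ meets $O_{\eps,r,x}$ exactly when
 $f_{r,x}(\alpha,\beta)>0$.
 By Lemma~\ref{L:simplex}, every flat of type $V$ and sign $\eps$ therefore
 misses one of the corners with first index $\eps$.
 Thus the $N$ corners have no transversal of type $V$.

 Now omit one corner, and let $\eps$ be its first index.
 Since $p_\eps\in K_\eps$, the pair $(w_\eps,y_\eps)$ corresponds to a point of
 $\{\one\}\times V$, where all the forms $f_{r,x}$ vanish.
 The $2d{-}k{-}1$ forms that remain are independent, so they are simultaneously
 positive at points arbitrarily close to this one.
 This gives flats of type $V$, arbitrarily close to $K_\eps$, that meet the
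 remaining corners with first index $\eps$.
 All the other corners are open sets that meet $K_\eps$, so they meet these
 flats too, once the flats are close enough.

 For each omitted corner fix such a flat, and mark a point of it in each of the
 other $N{-}1$ corners.
 For every sufficiently large $R$, each corner contains an axis-parallel closed
 cube of side $R$ that contains the points marked in that corner.
 Use the same $R$ for all the corners.
 Any $N{-}1$ of the resulting cubes have a transversal of type $V$.
 If a flat weakly of type $V$ met all $N$ cubes, then a nearby flat of type $V$
 would meet all $N$ open corners, which we have excluded.
 Scaling by $1/R$ preserves types and yields unit cubes.
\end{proof}

\section{Flats of unrestricted type}\label{S:NoHelly}

Suppose now that $1<k<d{-}1$.
As in~\cite{HM}, we use a few sets to confine the transversals to a small family,
and many more to remove that family piece by piece.
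Here the family is a surface on which one box imposes a curved boundary, while
other boxes impose chords of that curve.

\subsection{Boxes that impose one inequality}
We prove Theorem~\ref{T:NoHelly} with the cubes replaced by translates of
$\delta Q$, where $Q$ is any prescribed box with nonempty interior and $\delta>0$
is ours to choose.
In this form the statement is invariant under translations and invertible
diagonal maps.

Choose $K_0\in U$ with general direction, and translate it to pass through the
origin.
A flat $K$ near $K_0$ is the common zero set of unique functions
\[
  \varphi_i(z)\ =\ a_{i0}+\sum_{j=1}^k a_{ij}z_j-z_i
  \qquad(k<i\leq d)\,.
\]
Write $a^0_{ij}$ for the coefficients of $K_0$, so that $a^0_{i0}=0$.
The minors of the matrix $(a^0_{ij})_{j\geq1}$ are Pl\"ucker coordinates of $K_0$
up to sign, and so are nonzero.
After rescaling $z_{k+1}$, $z_{k+2}$, and $z_2$, we may therefore assume that
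\begin{equation}\label{E:normal}
  \begin{pmatrix}a^0_{k+1,1}&a^0_{k+1,2}\\ a^0_{k+2,1}&a^0_{k+2,2}\end{pmatrix}
  \ =\ \begin{pmatrix}1&1\\1&c\end{pmatrix},
  \qquad\text{where}\quad c\neq0,1\,.
\end{equation}
Eliminating $z_1$ or $z_2$ gives two more functions that vanish on $K$,
\[
  \chi_1\ =\ a_{k+2,1}\,\varphi_{k+1}-a_{k+1,1}\,\varphi_{k+2}\,,\qquad
  \chi_2\ =\ \frac{a_{k+1,2}\,\varphi_{k+2}-a_{k+2,2}\,\varphi_{k+1}}{c}\,.
\]

Let $\psi$ be one of $\pm\varphi_i$, $\chi_1$, $\chi_2$, and write $\psi^K$ to
show its dependence on $K$.
It involves only the variables in a fixed set $J_\psi$ of $k{+}1$ indices.
The linear part of $\psi^{K_0}$ is a nonzero vector of $K_0^\perp$, so all
$k{+}1$ of these variables occur in it.
Shrink $U$ to a neighborhood of $K_0$ on which all directions are general, the
coefficients of these variables have constant signs for each $\psi$, and
$|a_{k+2,1}-1|<1$.

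\begin{defn}
 A {\em test} is a pair $(\psi,p)$ with $\psi$ as above and $p\in\R^d$.
 A flat $K\in U$ {\em passes} the test if $\psi^K(p)\geq0$.
 The box $B(\psi,p)$ is the translate of $\delta Q$ whose $i$th interval has
 $p_i$ as its upper endpoint, lower endpoint, or midpoint, according as the
 coefficient of $z_i$ in $\psi$ is positive, negative, or zero.
\end{defn}

\begin{lem}\label{L:test}
 A flat $K\in U$ that meets $B(\psi,p)$ passes the test $(\psi,p)$.
 For fixed $\delta>0$ and $p_0\in K_0$, the converse holds for all $(K,p)$
 sufficiently close to $(K_0,p_0)$.
\end{lem}

\begin{proof}
 The maximum of $\psi^K$ on $B(\psi,p)$ is attained at $p$, which gives the first
 statement.
 For the second, fix $i\in J_\psi$, and let $z$ be the unique point of $K$ that
 agrees with $p$ in the $k$ coordinates of $J_\psi\setminus\{i\}$.
 It depends continuously on $(K,p)$, so $z-p\to0$ as $(K,p)\to(K_0,p_0)$.
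 If $\kappa$ is the coefficient of the $i$th variable in $\psi^K$, then
\[
   \kappa(p_i-z_i)\ =\ \psi^K(p)-\psi^K(z)\ =\ \psi^K(p)\,.
\]
 When $K$ passes the test, $z_i$ thus lies on the same closed side of $p_i$ as
 the $i$th interval of the box.
 For $j\notin J_\psi$, the $j$th interval has $p_j$ in its interior.
 Hence $z\in B(\psi,p)$ once $z-p$ is small.
\end{proof}

\subsection{A curve and its chords}
Let $K_{\sigma,\tau}$ be the flat with $a_{k+1,2}=1+\sigma$ and
$a_{k+2,1}=1+\tau$, whose other coefficients are those of $K_0$.
For $1\leq j\leq k$, let $P_j$ be the point of $K_0$ whose first $k$ coordinates
form the $j$th unit vector, and let $e$ be the unit vector in the direction of
$z_{k+2}$.
For the flat $K_{\sigma,\tau}$ and the point $x_1P_1+x_2P_2+x_3e$, we have
$\varphi_{k+1}=\sigma x_2$ and
\begin{equation}\label{E:values}
 \begin{aligned}
  \varphi_{k+2}\ &=\ \tau x_1-x_3\,,\\
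  \chi_1\ &=\ (1+\tau)\sigma x_2-\tau x_1+x_3\,,\\
  \chi_2\ &=\ (1+\sigma)(\tau x_1-x_3)/c-\sigma x_2\,.
 \end{aligned}
\end{equation}
Our curve is the graph of
\[
   \gamma(\tau)\ =\ \frac{\tau(1+\tau)}{1-\tau}\ =\ \frac{2}{1-\tau}-\tau-2\,,
\]
which is strictly convex for $\tau<1$ and has $\gamma(0)=0$ and $\gamma'(0)=1$.

\begin{proof}[Proof of Theorem~$\ref{T:NoHelly}$]
 For small $h>0$, consider the open intervals
\[
   I_l\ =\ \bigl((3l-2)h,\ (3l+2)h\bigr)\qquad(l=0,\dotsc,n)\,.
\]
 They cover $[0,3nh]$, and the point $3lh$ lies in $I_l$ alone.
 Let $\mu_l\tau+\nu_l$ be the affine function that agrees with $\gamma$ at the
 endpoints of $I_l$.
 By strict convexity, for $\tau<1$,
\begin{equation}\label{E:chord}
   \mu_l\tau+\nu_l\ >\ \gamma(\tau)
   \qquad\text{if and only if}\qquad \tau\in I_l\,.
\end{equation}
 As $h\to0$, we have $\mu_l\to1$ and $\nu_l\to0$.
 We use the following tests.
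\begin{enumerate}
 \item[(A)] For each pair $(i,j)$ with $k<i\leq d$ and $1\leq j\leq k$, except
  $(k{+}1,2)$ and $(k{+}2,1)$, the three tests
\[
   (\varphi_i,\ 3iP_j)\,,\qquad (-\varphi_i,\ (3i{+}1)P_j)\,,\qquad
   (\varphi_i,\ (3i{+}2)P_j)\,.
\]
 \item[(B)] The tests $(\varphi_{k+2},\ P_1)$ and
  $(-\varphi_{k+2},\ 2P_1+6nh\,e)$.
 \item[(C)] The test $(\chi_2,\ cP_1+P_2)$.
 \item[(D$_l$)] For $l=0,\dotsc,n$, the test
  $\bigl(\chi_1,\ (l{+}1)(\mu_lP_1+P_2-\nu_l\,e)\bigr)$.
\end{enumerate}

 The function $x\mapsto\varphi_i(xP_j)=a_{i0}+x(a_{ij}-a^0_{ij})$ is affine, so a
 flat passes the three tests for $(i,j)$ exactly when this function is zero.
 Since $k\geq2$, every $i$ occurs in~(A).
 Hence the flats in $U$ that pass~(A) are precisely those of the form
 $K_{\sigma,\tau}$, and they have $|\tau|<1$.
 By~\eqref{E:values}, for such a flat (C) says that
 $(1+\sigma)\tau\geq\sigma$, or $\sigma\leq\tau/(1-\tau)$.
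 The tests other than~(A) thus read
\begin{align*}
  \text{(B)}\quad& 0\ \leq\ \tau\ \leq\ 3nh\,,\\
  \text{(C)}\quad& (1+\tau)\sigma\ \leq\ \gamma(\tau)\,,\\
  \text{(D$_l$)}\quad& (1+\tau)\sigma\ \geq\ \mu_l\tau+\nu_l\,.
\end{align*}
 No flat in $U$ passes all the tests: (B) places $\tau$ in some $I_l$, and then
 (C) and (D$_l$) contradict~\eqref{E:chord}.
 On the other hand, let $K^l$ be the flat $K_{\sigma,\tau}$ with $\tau=3lh$ and
 $\sigma=\tau/(1-\tau)$, which lies in $U$ for small $h$.
 It has $(1+\tau)\sigma=\gamma(\tau)$, so by~\eqref{E:chord} it passes every test
 except (D$_l$).

 It remains to choose $\delta$, and then $h$.
 As $h\to0$, the points of the tests converge to the following points of $K_0$:
 those listed in~(A), whose multipliers are at least~$9$, together with
\[
   P_1\,,\qquad 2P_1\,,\qquad cP_1+P_2\,,\qquad
   (l{+}1)(P_1+P_2)\quad(l=0,\dotsc,n)\,.
\]
 These limits are distinct, as $c\neq0,1$.
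 Since $d-k\geq2$, every $j$ occurs in~(A), so they affinely span $K_0$.
 Let $\Delta$ be the diameter of $\delta Q$.
 Fix $\delta$ so small that the closed balls of radius $2\Delta$ about the limit
 points are pairwise disjoint, and that every $k$-flat meeting all these balls
 lies in $U$.
 The latter is possible because $k{+}1$ of the centers are affinely independent.

 For small $h$, the box $B(\psi,p)$ of each test lies in the corresponding ball.
 The boxes are then pairwise disjoint.
 A $k$-flat meeting all of them would lie in $U$ and, by Lemma~\ref{L:test}, pass
 every test, so there is no such flat.
 Finally, $K^l\to K_0$ as $h\to0$, while the number of tests stays fixed.
 By the second part of Lemma~\ref{L:test}, for small $h$ each $K^l$ meets all the
 boxes other than that of (D$_l$).
 Any $n$ or fewer boxes omit the box of one of the $n{+}1$ tests (D$_l$), and so
 have a transversal in $U$.
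\end{proof}

Taking $U$ to be the set of all $k$-flats and rescaling, we may make the cubes
unit cubes.
With Theorem~\ref{T:Helly}, this proves Corollary~\ref{C:Table}.
We also see that Theorem~\ref{T:Convexity} cannot be extended from a single type
to an open set of flats, whatever coordinates are used and however many.

\begin{cor}\label{C:NoCoordinates}
 Suppose that $1<k<d{-}1$, and let $U$ be a nonempty open set of $k$-flats in
 $\R^d$.
 There is no injective map from $U$ to any $\R^q$ under which, for every box, the
 members of $U$ meeting that box have convex image.
\end{cor}

\begin{proof}
 Suppose there were, and take the cubes of Theorem~\ref{T:NoHelly} with
 $n=q{+}1$.
 By Helly's theorem the corresponding convex sets share a point.
 Its unique preimage meets all the cubes, a contradiction.
\end{proof}

\begin{ex}
 The first case of Santal\'o's question is that of planes in $\R^4$.
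 By~\eqref{E:normal}, the type of a plane with general direction is determined by
 the cross-ratio $a_{31}a_{42}/(a_{32}a_{41})$, which is unchanged by translations
 and diagonal maps.
 For planes with a prescribed cross-ratio $c\neq0,1$, together with their limits,
 the Helly number is exactly $2^3\cdot6=48$.
 If the cross-ratio may range over an open interval, however short, there is no
 Helly number.
 Accordingly, the planes $K^l$ above all have different types: their cross-ratios
 are $c(1-3lh)/(1+3lh)$.
\end{ex}

\end{document}
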